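\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\pa}{\partial}

\begin{document}

\title{Equilibrium points of the finite temperature Casimir force between Robin plates\\ in spacetime with extra dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the sign of the Casimir force at all separations for a scalar field with nonnegative Robin coefficients $c_1\leq c_2$ on two parallel plates. The temperature, the mass, the cross section and the compact internal manifold are arbitrary. A differential inequality shows that the force has at most two zeros, so that there is never more than one stable equilibrium. Where the asymptotic behavior leaves the number of zeros undecided, we prove that it is zero, one or two according as $c_2$ lies below, on or above a continuous increasing curve $\Phi(c_1)$. For a massless field between infinite plates, with at least three large space dimensions and an internal manifold of nonnegative Ricci curvature, we bound $\Phi(c)/c$ and the equilibrium positions explicitly, uniformly in the temperature and the geometry. The bound on the number of zeros extends to passive mirrors whose product of reflection coefficients changes sign at most twice.
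\end{abstract}

\maketitle

\section{Introduction}

A Robin boundary condition carries a length scale, and for this reason the Casimir force between two Robin plates can reverse its direction as the plates are moved apart. Romeo and Saharian \cite{RS} observed that this can stabilize the separation. De Albuquerque and Cavalcanti \cite{AC} exhibited a force that is attractive at short and long distances and repulsive in between. For a massless field at zero temperature in three space dimensions, Emig, Graham, Jaffe and Kardar \cite{EGJK} found numerically that such a repulsive window appears when the ratio of the two coefficients exceeds about $2.8$. Similar crossovers occur for critical Casimir forces \cite{SD}. Attractive and repulsive regions in the space of self-adjoint boundary conditions have been mapped at zero temperature \cite{AM} and at finite temperature \cite{MSDT}. Mirror-symmetric configurations are known to attract \cite{KK}.

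Spacetimes with a compact internal manifold were treated by Elizalde, Odintsov and Saharian \cite{EOS} at zero temperature, and by Teo \cite{Teo} at any temperature. Teo derived the force, found its sign at small and at large separation, and gave sufficient conditions for it to keep one sign. For intermediate separations, the graphs in \cite{Teo} show one equilibrium point in some examples and two in others. The asymptotic signs, however, fix only the parity of the number of zeros. They do not exclude further equilibria created by the thermal and Kaluza--Klein scales, and they do not tell which plates have a repulsive window. To our knowledge, no upper bound on the number of equilibria has been proved, even at zero temperature without extra dimensions.

The aim of this article is to settle the sign of the force at every separation, for the whole range of parameters analyzed in \cite{Teo}. Section \ref{force} recalls the force formula, which we take from that work. In Section \ref{ineq}, we prove a differential inequality which implies that the force has at most two zeros. Section \ref{sign} gives the complete classification, summarized in Table \ref{tab}, and applies it to a piston in a long closed cylinder. Section \ref{bounds} contains explicit bounds for a massless field. The supporting estimates and a counterexample are in the appendices.

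Throughout, $\hbar$, $k_B$ and the speed of light are set to one.

\section{The Casimir force}\label{force}

Consider a scalar field of mass $m$ on $M^{d_1+1}\times\mathcal N^n$. Here $M^{d_1+1}$ is Minkowski spacetime with $d_1\geq2$, and $\mathcal N^n$ is a compact connected manifold without boundary. We allow $n=0$ and put $d=d_1+n$. The plates lie at $x^1=0$ and $x^1=a$. Either they are infinite, or they fill the bounded cross section $\Omega$ of an infinite cylinder with Dirichlet side walls. On the plates,
\begin{equation*}
(\alpha_1-\beta_1\pa_{x^1})\varphi\big|_{x^1=0}=0,\qquad (\alpha_2+\beta_2\pa_{x^1})\varphi\big|_{x^1=a}=0,\qquad \alpha_i,\beta_i\geq0 .
\end{equation*}
Let $c_i=\alpha_i/\beta_i\in[0,\infty]$, so that $c_i=0$ is the Neumann condition and $c_i=\infty$ is the Dirichlet condition. We label the plates so that $c_1\leq c_2$.

The force obtained in \cite{Teo} can be written as
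\begin{equation}\label{F}
F(a)=-\int x\,g\,d\mu(x),\qquad g=\frac{u}{1-u},\qquad u=r(x)e^{-2ax},
\end{equation}
with
\begin{equation}\label{r}
r(x)=\frac{x-c_1}{x+c_1}\cdot\frac{x-c_2}{x+c_2}.
\end{equation}
A factor with $c_i=\infty$ equals $-1$, and $F>0$ means repulsion. The temperature and the geometry enter only through the measure
\begin{equation}\label{mu}
\int f\,d\mu=T\sum_{j=1}^\infty\sum_{l=0}^\infty\sum_{p=-\infty}^\infty f\left(\sqrt{\omega_{\Omega,j}^2+\omega_{\mathcal N,l}^2+m^2+(2\pi pT)^2}\right),
\end{equation}
where $\omega_{\Omega,j}^2$ and $\omega_{\mathcal N,l}^2$ are the Laplace eigenvalues of $\Omega$ and $\mathcal N^n$. At $T=0$, the frequency $2\pi pT$ becomes a continuous variable $\xi$ and $T\sum_p$ becomes $\int d\xi/2\pi$. For infinite plates, $\omega_{\Omega,j}$ becomes $|\boldsymbol k|$, $\sum_j$ becomes $\int d^{d_1-1}k/(2\pi)^{d_1-1}$, and $F$ is the force per unit area.

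In all cases $\mu$ is a positive measure on $(0,\infty)$ of infinite total mass, and $\mu((0,X])$ grows at most polynomially in $X$. Nothing else about $\mu$ is used before Section \ref{bounds}. The lower end of its support is
\begin{equation*}
x_0=\sqrt{\omega_{\Omega,1}^2+m^2},\qquad\text{or}\qquad x_0=m\quad\text{for infinite plates}.
\end{equation*}

Define
\begin{equation*}
D=-\frac12\frac{\pa}{\pa a},\qquad h=\frac{x}{1-u}=x(1+g).
\end{equation*}
From $Du=xu$ and $|u|\leq e^{-2ax}$ we get
\begin{equation}\label{Dg}
Dg=hg,\qquad D^2g=h(2h-x)g,\qquad \frac x2\leq h\leq x+\frac1{2a}.
\end{equation}
Since $xg=hu$, these bounds justify differentiating twice under the integral. They also show that $F$ is continuous in $(a,c_1,c_2)$, including at $c_i=\infty$. In particular,
\begin{equation}\label{FF}
F=-\int hu\,d\mu,\qquad F'=2\int h^2u\,d\mu ,
\end{equation}
and both tend to zero as $a\to\infty$.

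We need the asymptotic signs of \cite{EOS,Teo} in a form that covers borderline cases and is locally uniform in the coefficients. The function $r$ is positive on the bands $J_0=(0,c_1)$ and $J_2=(c_2,\infty)$, and negative on the band $J_1=(c_1,c_2)$. Some of these bands may be empty.

\emph{For large $a$, both $-F$ and $F'$ have the sign of $r$ on the lowest band of positive measure.} This is clear if that band is unbounded. Otherwise let $c$ be its upper end, and choose $b<c$ with $\int_{x\leq b}|r|\,d\mu>0$. By \eqref{Dg}, the band contributes at least a positive constant times $e^{-2ab}$ in modulus to each integral in \eqref{FF}. The range $x\geq c$ contributes only $O(e^{-2ac})$.

\emph{As $a\to0$, $-F$ diverges with the sign of $r$ on the unbounded band.} The contribution of this band has modulus at least $\frac12\int x|r|e^{-2ax}d\mu$, taken over the band, and this tends to infinity. A band of the opposite sign gives a bounded contribution. Indeed, if $c_2<\infty$, that band is $J_1$, where $|hu|\leq x$. If $c_1<c_2=\infty$, it is $J_0$, where $hu\leq xr/(1-r)=(c_1-x)/2$.

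On a compact subset of
\begin{equation*}
\mathfrak D=\{(c_1,c_2)\,:\,x_0<c_1\leq c_2<\infty\},
\end{equation*}
both estimates are uniform. To see this, fix $b$ strictly between $x_0$ and the smallest $c_1$. Then $r$ has a uniform positive lower bound for $x\leq b$ and for $x\geq2\max c_2$. Hence there is one compact interval in $(0,\infty)$ outside which $F(a)<0$ for all coefficients in the subset.

\section{A differential inequality for the Casimir force}\label{ineq}

If $g$ were replaced by $u$, the force would be a Laplace transform. Laguerre's extension of Descartes' rule of signs \cite{PS} would then bound its zeros by the sign changes of $r$. The exact force contains all the multiple reflections $u^k$, and the classical rule does not give this bound. We show that Laguerre's method, the repeated use of Rolle's theorem, still works because of two algebraic identities.

It is useful to allow a more general $r$ in \eqref{F}. Let $\theta(x)$ be a real function with $|\theta|\leq1$ that does not change sign on the support of $\mu$. Put $\vartheta=\theta e^{-2ax}$, so that $|\vartheta|<1$. We always assume that $r$ does not vanish $\mu$-almost everywhere.

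First suppose that $r=\theta\,(x-c)/(x+c)$ with $0<c<\infty$. By \eqref{Dg},
\begin{equation}\label{id1}
(D-c)g=g\,\frac{x-c+cu}{1-u}=\vartheta\,\frac{(x-c)^2\,[\,x+(1+\vartheta)c\,]}{(x+c)^2(1-u)^2}.
\end{equation}
The right-hand side has the sign of $\theta$ wherever $r\neq0$. Therefore $(D-c)F$ never vanishes.

Next, for finite $c_1$ and $c_2$ write
\begin{equation*}
s=c_1+c_2,\qquad q=c_1c_2,\qquad P=x^2-sx+q,\qquad Q=x^2+sx+q,
\end{equation*}
and suppose that $r=\theta P/Q$ with $c_1,c_2>0$. Now \eqref{Dg} gives
\begin{equation*}
(D-c_1)(D-c_2)g=g\left[2h^2-(x+s)h+q\right]=\frac{u\left[P+(Q-3q)u+qu^2\right]}{(1-u)^3}.
\end{equation*}
Substituting $u=\vartheta P/Q$ in the numerator, we obtain
\begin{equation}\label{id2}
(D-c_1)(D-c_2)g=\vartheta\,\frac{P^2R}{Q^3(1-u)^3},
\end{equation}
where
\begin{equation*}
\begin{split}
R&=Q^2+\vartheta Q(Q-3q)+\vartheta^2qP\\
&=(1+\vartheta)(x^2+sx)^2+(2-\vartheta+\vartheta^2)\,qx^2+(1-\vartheta)(2+\vartheta)\,qsx+(1-\vartheta)^2q^2 .
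\end{split}
\end{equation*}
Each of the last four terms is positive for $|\vartheta|<1$. Therefore $(D-c_1)(D-c_2)F$ never vanishes. For Robin plates $\theta=1$, and the conclusion reads
\begin{equation}\label{main}
F''(a)+2(c_1+c_2)F'(a)+4c_1c_2F(a)<0\qquad\text{for all }a>0 .
\end{equation}

Since $D-c=-\frac12e^{-2ca}\pa_a e^{2ca}$, Rolle's theorem shows that applying $D-c$ lowers the number of zeros, counted with multiplicity, by at most one. We conclude that \emph{$F$ has at most one zero in the situation of \eqref{id1} and at most two zeros in the situation of \eqref{id2}, counted with multiplicity.}

This result is not confined to Robin plates. Formula \eqref{F} is also the scattering formula \cite{JR} for two planar mirrors whose reflection coefficients depend only on $x$, with $r$ their product. Call the pair passive if $r$ is holomorphic with $|r|\leq1$ for $\text{Re}\,x>0$, and real for $x>0$. Suppose that $r$ changes sign at exactly $S$ points $c_j$ of $(x_0,\infty)$. By the Schwarz lemma, division by $(x-c_j)/(x+c_j)$ preserves the bound by one. After these $S$ divisions, the quotient $\theta$ has one sign on the support of $\mu$. Thus \emph{a passive pair with $S\leq2$ has at most $S$ equilibrium points}, the case $S=0$ being obvious.

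For example, a $\delta$--$\delta'$ plate without bound states \cite{MG} has a reflection coefficient of the form $(\rho x-\lambda)/(x+\lambda)$ with $|\rho|\leq1$ and $\lambda\geq0$. Two such reflecting plates therefore have at most two equilibria at any temperature. Appendix \ref{three} shows that for general measures the bound by $S$ fails when $S=3$.

\section{Classification of the sign of the Casimir force and its applications}\label{sign}

We return to Robin plates. Two cases follow directly from \eqref{F}. If $\mu(J_1)=0$, the force is always attractive. This includes $c_1=c_2$ and $c_2\leq x_0$, which were noted in \cite{Teo}. If $c_1\leq x_0$ and $c_2=\infty$, the force is always repulsive, as also found there.

Of the remaining cases, the first is $x_0<c_1<c_2=\infty$, where one plate is Dirichlet. By Section \ref{force}, $F$ is positive for small $a$ and negative for large $a$. Identity \eqref{id1} applies with $c=c_1$ and $\theta=-1$. So there is exactly one zero $a_*$, and $F'(a_*)<0$. This equilibrium is stable.

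The second case is $c_1\leq x_0$, $c_2<\infty$ and $\mu(J_1)>0$, which covers a Neumann plate facing a Robin plate with $c_2>x_0$. Now $F$ is negative for small $a$ and positive for large $a$. Identity \eqref{id1} applies with $c=c_2$ and $\theta=(x-c_1)/(x+c_1)$, which is nonnegative on the support of $\mu$. So there is exactly one zero, and it is simple and unstable.

The last case is $x_0<c_1<c_2<\infty$. Here $F$ is negative at both ends. By \eqref{main}, it has no zero, one double zero, or two simple zeros. To decide among these, we must compare different coefficients. At fixed $a$, the derivatives of the integrand with respect to $c_1$ and $c_2$ have no definite sign. A definite sign appears if the separation is varied together with the coefficient. Differentiating \eqref{r} gives
\begin{equation}\label{flow}
\begin{split}
\left(\frac{\pa}{\pa c_2}+\frac1{c_2^2-c_1^2}\frac{\pa}{\pa a}\right)u&=-\frac{2xe^{-2ax}}{c_2^2-c_1^2}\,\frac{(x-c_1)^2}{(x+c_2)^2},\\
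\left(-\frac{\pa}{\pa c_1}+\frac1{c_2^2-c_1^2}\frac{\pa}{\pa a}\right)u&=-\frac{2xe^{-2ax}}{c_2^2-c_1^2}\,\frac{(x-c_2)^2}{(x+c_1)^2}.
\end{split}
\end{equation}
Let $[c_1',c_2']\subset[0,\infty)$ be an interval that strictly contains $[c_1,c_2]$. We raise $c_2$ to $c_2'$ along the first flow, and then lower $c_1$ to $c_1'$ along the second. Since $g$ increases with $u$,
\begin{equation}\label{comp}
F(a+\delta;c_1',c_2')>F(a;c_1,c_2)\quad\text{for all }a>0,\qquad
\delta=\int_{c_2}^{c_2'}\frac{dc}{c^2-c_1^2}+\int_{c_1'}^{c_1}\frac{dc}{c_2'^{\,2}-c^2}>0 .
\end{equation}
The shift $\delta$ depends on neither the temperature nor the geometry.

Let $\mathfrak A$ be the set of pairs in $\mathfrak D$ for which $F<0$ everywhere, and let $\mathfrak W$ be the set for which $F>0$ somewhere. By continuity, $\mathfrak W$ is open in $\mathfrak D$. So is $\mathfrak A$, by continuity and the uniformity established at the end of Section \ref{force}. Fix $c_1>x_0$. The pair $(c_1,c_1)$ belongs to $\mathfrak A$. For large $c_2$ the pair $(c_1,c_2)$ belongs to $\mathfrak W$, because the limit $c_2\to\infty$ is the first case above. Consequently
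\begin{equation*}
\Phi(c_1)=\inf\{c_2\geq c_1\,:\,(c_1,c_2)\notin\mathfrak A\}
\end{equation*}
satisfies $c_1<\Phi(c_1)<\infty$.

For $c_2<\Phi(c_1)$ the force is always attractive. The pair $(c_1,\Phi(c_1))$ lies in neither of the two open sets. For this pair, $F\leq0$ and $F$ has a zero, which must be double and hence unique. By \eqref{comp}, every pair with $c_2>\Phi(c_1)$ then lies in $\mathfrak W$. Its force has exactly two simple zeros $a_-<a_+$, of which $a_-$ is unstable and $a_+$ is stable.

The function $\Phi$ is continuous, since the regions $\mathfrak A$ and $\mathfrak W$ below and above its graph are both open. It is strictly increasing, since for $x_0<c_1'<c_1$, \eqref{comp} places $(c_1',\Phi(c_1))$ in $\mathfrak W$. Furthermore, if $(c_1,c_2)\in\mathfrak W$ and $c_1'>x_0$, then \eqref{comp} shows that $[a_-+\delta,a_++\delta]$ lies inside the repulsive window of $(c_1',c_2')$. Hence \emph{both the stable separation $a_+$ and the width $a_+-a_-$ increase strictly with $c_2$ and decrease strictly with $c_1$.}

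\begin{table}[h]
\caption{\label{tab}Sign of the force for $0\leq c_1\leq c_2\leq\infty$, at any temperature and for any mass, cross section and internal manifold. The rows cover all cases. The first row overlaps the fifth.}
\begin{ruledtabular}
\begin{tabular}{lll}
Robin coefficients & Sign of $F$ as $a$ increases & Equilibrium points\\ \hline
$\mu(J_1)=0$ & $-$ & none\\
$c_1\leq x_0$, $c_2=\infty$ & $+$ & none\\
$x_0<c_1<c_2=\infty$ & $+\;0\;-$ & one, stable\\
$c_1\leq x_0$, $c_2<\infty$, $\mu(J_1)>0$ & $-\;0\;+$ & one, unstable\\
$x_0<c_1\leq c_2<\Phi(c_1)$ & $-$ & none\\
$x_0<c_1<\infty$, $c_2=\Phi(c_1)$ & $-\;0\;-$ & one, degenerate\\
$x_0<c_1$, $\Phi(c_1)<c_2<\infty$ & $-\;0\;+\;0\;-$ & one unstable, then one stable
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} collects these results. It shows that no choice of temperature or extra dimensions can produce a third equilibrium point or a second stable one.

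As an application, consider a piston in a closed cylinder of length $L$. The force on it is $F_L(a)-F_R(L-a)$, where $F_L$ and $F_R$ are the two-plate forces of the two chambers \cite{Teo}. Assume that neither chamber lies on the threshold curve, so that all zeros of $F_L$ and $F_R$ are simple. By Section \ref{force}, there is an $A$ such that $F_LF_L'<0$ and $F_RF_R'<0$ on $[A,\infty)$.

On $(0,A]$, the term $F_R(L-a)$ and its derivative tend uniformly to zero as $L\to\infty$, while $|F_L|\to\infty$ as $a\to0$. For large $L$, the piston therefore has the same number and types of equilibria there as $F_L$. The same argument applies at the other end. On $[A,L-A]$ there is no equilibrium if $F_L$ and $F_R$ have opposite signs at large separation. If their signs agree, the force on the piston is strictly monotonic on this interval, and for large $L$ it has opposite signs at the endpoints. It then vanishes exactly once. Thus \emph{a sufficiently long cylinder has at most five equilibrium points, and the piston is held stably in the middle region exactly when each chamber belongs to the second or fourth row of Table \ref{tab}.}

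\section{Explicit bounds for a massless field}\label{bounds}

In this section $m=0$, the plates are infinite, $d_1\geq3$, and $\mathcal N^n$ has nonnegative Ricci curvature. This includes flat tori, round spheres and Ricci-flat manifolds of any size, as well as $n=0$. The temperature is arbitrary. We have $x_0=0$, and we take $c_1<c_2$.

Since $g=P/(Qe^{2ax}-P)$, we can write
\begin{equation}\label{w}
xg=\frac12P\,w,\qquad w(x)=\frac{e^{-ax}}{\Delta(x)},\qquad \Delta(x)=(x^2+q)\frac{\sinh ax}{x}+s\cosh ax .
\end{equation}
For $c_2=\infty$ this holds with $P=c_1-x$ and $\Delta=c_1x^{-1}\sinh ax+\cosh ax$, and $1/s$ is to be read as zero. Let $\langle\,\cdot\,\rangle$ be the average with respect to the normalized measure $w\,d\mu$. Then $F$ has the sign of $-\langle P\rangle$. Inserting the estimates \eqref{A1} and \eqref{A2} of Appendix \ref{weight} into the inequalities \eqref{B1} and \eqref{B2} of Appendix \ref{heat}, we find
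\begin{equation}\label{mom}
\frac{d_1-1}{2a+1/s}<\langle x\rangle<\frac{d+1}{2a},\qquad\langle x^2\rangle\leq\frac{d\,(2a\langle x\rangle+3)}{4a^2}.
\end{equation}

We first locate the equilibria, at which $\langle P\rangle=0$. If $0<c_1<c_2=\infty$, this means $\langle x\rangle=c_1$, and so
\begin{equation}\label{loc}
\frac{d_1-1}{2c_1}<a_*<\frac{d+1}{2c_1}.
\end{equation}
In ordinary four-dimensional spacetime, the stable separation therefore lies between one and two Robin lengths $1/c_1$ at every temperature. If $0<c_1<c_2<\infty$, strict convexity of $P$ gives $c_1<\langle x\rangle<c_2$ at an equilibrium. As $1/s<1/c_2$, every equilibrium then lies between $(d_1-2)/(2c_2)$ and $(d+1)/(2c_1)$.

Next we bound $\Phi$ from above. Take $c_2=5dc_1$ and $2a=5d/s$. By \eqref{mom}, $\langle x\rangle>2s/(5d+1)$ and $\langle x^2\rangle\leq s\langle x\rangle/5+3s^2/(25d)$. Hence
\begin{equation*}
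\frac{\langle P\rangle}{s^2}<-\frac{8}{5(5d+1)}+\frac3{25d}+\frac{5d}{(5d+1)^2}=\frac1{5d+1}\left(\frac{3}{25d}-\frac1{5d+1}\right)<0,
\end{equation*}
so the force is repulsive at this separation.

For a lower bound, note that $g-u=u^2/(1-u)$ is positive almost everywhere. Also $1/Q=\int_0^\infty k(v)e^{-vx}dv$ with $k(v)=(e^{-c_1v}-e^{-c_2v})/(c_2-c_1)\geq0$. Therefore
\begin{equation*}
-F(a)>\int_0^\infty k(v)\left\{\int P(x)\,xe^{-(2a+v)x}d\mu(x)\right\}dv .
\end{equation*}
Let $M_t$ and $V_t$ be the mean and variance of the normalized measure $xe^{-tx}d\mu$. If $V_t\geq\epsilon M_t^2$ for all $t>0$, the mean of $P$ in this measure is at least $(1+\epsilon)M_t^2-sM_t+q$. This is nonnegative when $s^2\leq4(1+\epsilon)q$. In other words, the force is always attractive if
\begin{equation}\label{crit}
(c_2-c_1)^2\leq4\epsilon\,c_1c_2 .
\end{equation}

To find an admissible $\epsilon$, we integrate over two components of $\boldsymbol k$ in \eqref{mu}. This gives $d\mu=xN(x)dx$ with $N$ nondecreasing. The density $x^2N(x)e^{-tx}$ is thus a mixture of shifted exponential densities, each of variance $t^{-2}$, and so $V_t\geq t^{-2}$. Now put $K_j=\int x^je^{-tx}d\mu$. Applied to $f=e^{-tx}$, the inequalities \eqref{B1} and \eqref{B2} give $2K_0\leq tK_1$ and $K_2\leq d(K_1/t+K_0/t^2)$. Hence $M_t=K_2/K_1\leq3d/(2t)$, and we may take $\epsilon=4/(9d^2)$. With this value, \eqref{crit} holds for $c_2=(1+4/(3d))c_1$. Altogether,
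\begin{equation}\label{uniform}
1+\frac4{3d}<\frac{\Phi(c)}{c}<5d
\end{equation}
for every $c>0$, every temperature and every internal manifold with nonnegative Ricci curvature.

Much closer bounds hold when $T=0$ and $n=0$. Then $d\mu\propto x^{d-1}dx$, and scaling gives $\Phi(c)=\kappa_dc$ for a constant $\kappa_d$. The measure $xe^{-tx}d\mu$ is a gamma distribution, so \eqref{crit} applies with $\epsilon=1/(d+1)$.

For the opposite direction, let $0<c_1<c_2<\infty$. Appendix \ref{weight} shows that $-w'/w-2a$ changes sign exactly once, from negative to positive, at a point $b\in(\sqrt q,s/2)$ that depends continuously on $a$. The identity $\int_0^\infty[x^d(x-b)w]'dx=0$ then yields
\begin{equation*}
(d+1)\langle x\rangle-db=\left\langle x(x-b)\left(-\frac{w'}{w}\right)\right\rangle>2a\,\langle x(x-b)\rangle .
\end{equation*}
By the intermediate value theorem, we can choose $a$ so that $(d+1)/(2a)=s-b$. At this separation,
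\begin{equation*}
\langle P\rangle<q-\frac{d}{d+1}\,b(s-b)<q-\frac d{d+1}\sqrt q\,(s-\sqrt q).
\end{equation*}
The last expression vanishes for $s/\sqrt q=2+1/d$, so such plates have a repulsive window. The two estimates combine to
\begin{equation}\label{kappa}
\frac4{d+1}<\frac{(\kappa_d-1)^2}{\kappa_d}<\frac4d+\frac1{d^2}.
\end{equation}
It follows that $\kappa_d=1+2d^{-1/2}+2d^{-1}+O(d^{-3/2})$ as $d\to\infty$. For $d=3$, \eqref{kappa} gives $(3+\sqrt5)/2<\kappa_3<(31+7\sqrt{13})/18$, and hence $2.61<\kappa_3<3.13$. The numerical value $2.8$ of \cite{EGJK} lies in this interval.

\section{Conclusion}

We have determined all sign patterns of the finite temperature Casimir force between two parallel plates with nonnegative Robin coefficients. The force vanishes at most twice, and a stable equilibrium is unique whenever it exists. Among plates that attract at both small and large separation, those with a repulsive window are separated from the rest by a single continuous increasing curve. These facts hold for every temperature, mass, cross section and internal manifold, because the identities \eqref{id1}, \eqref{id2} and \eqref{flow} hold mode by mode. Under the assumptions of Section \ref{bounds}, the threshold ratio and the equilibrium positions obey explicit bounds whose constants involve only the dimensions.

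We do not expect the constants in \eqref{uniform} to be optimal. Our count for the piston requires a long cylinder, and we have not treated negative Robin coefficients or warped backgrounds. It would be of interest to know whether an analogue of \eqref{main} holds in the Randall--Sundrum model, where it would bear on the uniqueness of the stable brane separation.

\appendix

\section{The weight function $w$}\label{weight}

Here we derive the properties of the function \eqref{w} used in Section \ref{bounds}. Primes denote derivatives with respect to $x$. Let $\Delta_0=x^{-1}\sinh ax$, so that $\Delta_0'/\Delta_0=a\coth ax-1/x$ lies strictly between $a-1/x$ and $a$. The ratio $\Delta/\Delta_0$ equals $x^2+q+sx\coth ax$, or $c_1+x\coth ax$ if $c_2=\infty$. It is increasing, and hence $\Delta'/\Delta>a-1/x$.

If $c_2=\infty$, clearly $\Delta'<a\Delta$. If $c_2<\infty$, write $\Delta=q\Delta_0+\Delta_1$ with $\Delta_1=x\sinh ax+s\cosh ax$. Then
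\begin{equation*}
\left(a+\frac1s\right)\Delta_1-\Delta_1'=(1+as-ax)e^{-ax}+\frac xs\sinh ax .
\end{equation*}
This is positive for $x\leq s$. It is also positive for $x>s$, where the last term exceeds $ax$. Thus $\Delta'/\Delta<a+1/s$ in both cases, and
\begin{equation}\label{A1}
2ax-1<-\frac{xw'}{w}<\left(2a+\frac1s\right)x .
\end{equation}

The monotonicity of $\Delta/\Delta_0$ also shows that $w(x)(e^{2ax}-1)/x$ is decreasing. With $t=2ax$, it follows that
\begin{equation}\label{A2}
\int_x^\infty y\,w(y)\,dy\leq\frac{w(x)}{4a^2}\,\frac{e^t-1}{t}\int_t^\infty\frac{v^2dv}{e^v-1}\leq\frac{2ax+3}{4a^2}\,w(x).
\end{equation}
For the last step, observe that $t(t+3)/(e^t-1)-\int_t^\infty v^2(e^v-1)^{-1}dv$ vanishes at infinity. Its derivative is $[(3-t)e^t-3-2t-t^2]/(e^t-1)^2$. This is negative, because $(3-t)e^t=\sum_{k\geq0}(3-k)t^k/k!\leq3+2t+t^2/2$.

Next, $\Delta$ is an entire function of $x^2$ of order $1/2$. Its zeros are at $x^2=-z_k^2$, where $z_k^2$ are the eigenvalues of the one-dimensional Laplacian on $[0,a]$ with the given boundary conditions. These are positive, since $c_1\geq0$ and $c_2>0$. Hadamard's theorem gives
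\begin{equation*}
w(x)=\frac{e^{-ax}}{\Delta(0)}\prod_k\left(1+\frac{x^2}{z_k^2}\right)^{-1}.
\end{equation*}
Each factor is completely monotone as a function of $x^2$, and this property is preserved by products and pointwise limits. By Bernstein's theorem, a completely monotone function is the Laplace transform of a positive measure \cite{Feller}. Since $w$ and $e^{-tx}$ vanish at infinity, both have the form
\begin{equation}\label{A3}
f(x)=\int_{(0,\infty)}e^{-\tau x^2}d\nu(\tau),\qquad\nu\geq0 .
\end{equation}

Finally, let $0<c_1<c_2<\infty$. The quantity $-w'/w-2a=\Delta'/\Delta-a$ has the sign of
\begin{equation*}
\left(2e^{-ax}\Delta\right)'=\frac{1-e^{-2ax}}{x^2}\,\chi,\qquad
\chi=x^2-q+\gamma P=(1-\gamma)(x^2-q)+\gamma x(2x-s),
\end{equation*}
where $\gamma=2ax/(e^{2ax}-1)\in(0,1)$. So $\chi<0$ for $x\leq\sqrt q$ and $\chi>0$ for $x\geq s/2$. Between these points $P<0$, and
\begin{equation*}
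\left(\frac{\chi}{-P}\right)'=\frac{s(x^2+q)-4qx}{P^2}-\gamma'>0,
\end{equation*}
because $s>2\sqrt q$ and $\gamma'<0$. Therefore $\chi$ has a single positive zero $b$, which is simple and lies in $(\sqrt q,s/2)$. By the implicit function theorem, it depends continuously on $a$.

\section{The heat kernel inequalities}\label{heat}

Under the assumptions of Section \ref{bounds},
\begin{equation*}
\Theta(\tau)=\int e^{-\tau x^2}d\mu=(4\pi\tau)^{-\frac{d_1-1}2}\,\Theta_T(\tau)\,\Theta_{\mathcal N}(\tau).
\end{equation*}
Here $\Theta_{\mathcal N}$ is the heat trace of $\mathcal N^n$. The factor $\Theta_T$ is $T$ times the heat trace of a circle of length $1/T$, or $(4\pi\tau)^{-1/2}$ if $T=0$. Both factors are nonincreasing.

The Li--Yau inequality \cite{LY} states that a positive solution $v$ of the heat equation on a closed $n$-dimensional manifold with nonnegative Ricci curvature satisfies
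\begin{equation*}
\frac{|\nabla v|^2}{v^2}-\frac{\pa_\tau v}{v}\leq\frac n{2\tau}.
\end{equation*}
We apply it to the heat kernel, drop the gradient term and integrate over the diagonal. This gives $-2\tau\Theta_{\mathcal N}'\leq n\Theta_{\mathcal N}$, and in the same way $-2\tau\Theta_T'\leq\Theta_T$. Consequently
\begin{equation*}
(d_1-1)\,\Theta\leq-2\tau\Theta'\leq d\,\Theta .
\end{equation*}
Let $f$ have the form \eqref{A3}. Integration against $d\nu(\tau)$ gives
\begin{equation}\label{B1}
(d_1-1)\int f\,d\mu\leq-\int xf'\,d\mu\leq d\int f\,d\mu .
\end{equation}
Since $\int_x^\infty ye^{-\tau y^2}dy=e^{-\tau x^2}/(2\tau)$, integration of the upper bound against $d\nu(\tau)/(2\tau)$ gives
\begin{equation}\label{B2}
\int x^2f\,d\mu\leq d\int\left\{\int_x^\infty yf(y)\,dy\right\}d\mu(x).
\end{equation}
All the integrands are nonnegative, so the changes in the order of integration are justified.

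\section{Reflection coefficients with three sign changes}\label{three}

We construct a passive $r$ with three sign changes, and a positive measure, for which \eqref{F} has at least four zeros. We do not claim that this measure comes from a geometry.

Let $f(a)=1/(e^a+1)$. On $(0,\infty)$ we have $f''>0$, while $f'''=-f(1-f)(1-6f+6f^2)$ has exactly one zero, which is simple. The third divided difference of $f$ at four closely and equally spaced points therefore changes sign as the points are translated. Where it vanishes, $f$ agrees at the four points with a quadratic $\Pi(a)=\Pi_0+\Pi_1a+\Pi_2a^2$, and $\Pi_2>0$ because $f''>0$. By Rolle's theorem, these four zeros of $\Pi-f$ are simple.

For small $\varepsilon,\eta>0$ and $k=1,2,3$, define
\begin{equation*}
r(x)=-\prod_{j=1}^3\frac{x-j\varepsilon}{x+j\varepsilon},\qquad\xi_k=k-\eta,\qquad\rho_k=r(\varepsilon\xi_k),\qquad G_k(t)=\frac{e^{-2\xi_kt}}{1-\rho_ke^{-2\xi_kt}} .
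\end{equation*}
The numbers $\rho_k$ do not depend on $\varepsilon$. They are $O(\eta)$ and have signs $(+,-,+)$. Determine $\lambda_1,\lambda_2,\lambda_3$ from
\begin{equation*}
\sum_{k=1}^3\lambda_kG_k(t)=\varepsilon^2\Pi_0+\varepsilon\Pi_1t+\Pi_2t^2+O(t^3).
\end{equation*}
At $\varepsilon=\eta=0$ we have $G_k=e^{-2kt}$, and this linear system is nonsingular with solution $\frac14\Pi_2(1,-2,1)$. So for a fixed small $\eta$ and all small $\varepsilon$, the $\lambda_k$ are bounded and have the same signs as the $\rho_k$.

Let $\mu$ have mass $\lambda_k/(\varepsilon^3\xi_k\rho_k)>0$ at $x=\varepsilon\xi_k$, and mass $2$ at $x=1/2$. As $\varepsilon\to0$, $r(1/2)\to-1$ and
\begin{equation*}
-F(a)=\varepsilon^{-2}\sum_{k=1}^3\lambda_kG_k(\varepsilon a)+\frac{r(1/2)}{e^a-r(1/2)}\longrightarrow\Pi(a)-f(a)
\end{equation*}
locally uniformly in $a>0$. Hence $F$ changes sign at least four times when $\varepsilon$ is small. These sign changes survive the addition of a sufficiently small multiple of any measure \eqref{mu}, which makes the total mass infinite.

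\end{document}
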